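\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ord}{\mathop{\mathrm{ord}}}

\title[Sharp Bounds for Systems of Diagonal Forms]{Sharp Bounds for Systems of Diagonal Forms of Degree $p^{\tau}(p-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $d=p^{\tau}(p-1)$. We show that the least number of variables forcing $R$ diagonal forms of degree $d$ to have a non-trivial common $p$-adic zero is asymptotic to
\[\frac{p}{p-1}\cdot\frac{Rd^2}{\tau+1}\]
as $d\to\infty$, uniformly in $R$. For two forms and $\tau\ge1$, with finitely many degrees excepted, $s>2d(p^{\tau+1}-1)/(\tau+1)$ variables suffice. This is best possible whenever $\tau+1$ divides $2d$, and in particular for $\tau=1,3$.
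\end{abstract}

\maketitle

\section{Introduction}

Consider a system of $R$ diagonal forms of degree $d$ in $s$ variables,
\begin{equation}\label{system}
\mathbf a_1x_1^d+\cdots+\mathbf a_sx_s^d=\mathbf 0,\qquad \mathbf a_i\in\Q_p^R.
\end{equation}
Let $\Gamma_R(d,p)$ be the least $s$ for which every such system has a non-trivial $p$-adic solution. Artin's conjecture predicts $\Gamma_R(d,p)\le Rd^2+1$. For general $R$, Knapp \cite{Kn1} and Skinner \cite{Sk} obtained bounds of order $R^2d^2$.

For $R=2$, Davenport and Lewis \cite{DL} proved the conjecture in odd degree. Br\"udern and Godinho \cite{BG} proved it for odd $p$ unless $d=p^{\tau}(p-1)$ with $\tau\ge1$. In these degrees Campos Vargas \cite{CV}, extending work of Godinho and de Souza Neto \cite{GS}, showed that $s>2\frac{p}{p-1}d^2-2d$ suffices for $\tau\ge3$, $p\ge7$, and for $\tau=2$ and large $p$. He gave a slightly larger bound for $\tau=1$. Kaesberg \cite{Ka} then reached $s>2d^2$ for all $p\ge5$, which completed the conjecture for pairs and odd $p$.

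This paper looks for the true value of $\Gamma_R(d,p)$ in these degrees, which is smaller than Artin's bound by a factor of about $\tau+1$. Throughout, $d$ is a multiple of $p-1$ and $(p,d)\ne(2,2)$. Let $\tau=\ord_p(d)$. Put $\gamma=\tau+2$ if $p=2$ and $\tau\ge1$, and $\gamma=\tau+1$ otherwise. Define
\[q=p^{\gamma},\qquad \theta=\frac{q-1}{\gamma}.\]
Our first result holds for any number of equations.

\begin{thm}\label{general}
Write $Rd=w\gamma+r$ with $0\le r<\gamma$. Then
\[w(q-1)+p^r\le\Gamma_R(d,p)\le(1+\epsilon_q)\frac{Rdq}{\gamma}+1,\qquad
\epsilon_q=\min\Big\{\frac1{\sqrt2},\frac{2}{\sqrt{\log q}}\Big\}.\]
In particular, for odd $p$ and $d=p^{\tau}(p-1)\to\infty$ we have, uniformly in $R$,
\[\Gamma_R(d,p)\sim\frac{p}{p-1}\cdot\frac{Rd^2}{\tau+1}.\]
\end{thm}

For $R=2$ and $d=p^\tau(p-1)$, the upper bound improves every case of the main theorem of \cite{CV}. It is below $2d^2$ as soon as $\tau\ge2$, or $\tau=1$ and $p\ge7$. For pairs we can also remove the error term.

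\begin{thm}\label{pairs}
There is an absolute constant $q_0$ such that, if $p$ is odd, $\tau\ge1$ and $q\ge q_0$, then
\[\Gamma_2(d,p)\le\frac{2d\,(p^{\tau+1}-1)}{\tau+1}+1.\]
Equality holds whenever $\tau+1$ divides $2d$.
\end{thm}

Only finitely many of the degrees $p^{\tau}(p-1)$ with $p$ odd and $\tau\ge1$ are excluded. For example,
\[\Gamma_2\big(p(p-1),p\big)=p(p-1)(p^2-1)+1\]
for all large $p$. When $\tau+1\nmid2d$, the two theorems determine $\Gamma_2(d,p)$ to within $q$. The proof of Theorem \ref{general} also has a consequence at the prime $2$.

\begin{cor}\label{two}
If $d\notin\{2,4,8\}$, then $\Gamma_R(d,2)\le Rd^2+1$ for every $R$.
\end{cor}

For $R=1$ the lower bound in Theorem \ref{general} is known to be the exact value, by work of Knapp \cite{Kn2} and of Godinho, Knapp, Rodrigues and Veras \cite{GKRV}. For $R\ge2$ it can exceed what one gets from forms in disjoint sets of variables. When $p=5$ and $d=100$, it gives a pair in $8208$ variables with no non-trivial zero, whereas $2(\Gamma_1(100,5)-1)=8192$. It is natural to ask whether the lower bound is always exact. We prove this only in the equality cases of Theorem \ref{pairs}. The constant $q_0$ is effective but very large, and our method does not decide Artin's conjecture in the three degrees omitted from Corollary \ref{two}.

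\section{$p$-adic Solvability}

We first pass to a problem about finite groups. All groups in Sections 2--4 are finite abelian $p$-groups. A \emph{sequence} is a finite indexed family, so different terms may have the same value, and a subsequence is a set of terms. For a sequence $V$ we write $\sigma(V)$ for its sum and $\langle V\rangle$ for the subgroup it generates. We write $\Sigma(V)$ for the set of sums of its subsequences, including the empty one. For a subgroup $N$, the terms inside and outside $N$ form $V\cap N$ and $V\setminus N$.

Call $V$ \emph{anisotropic} if no non-empty subsequence $S$ satisfies $\sigma(S)\in q\langle S\rangle$. The definition comes from the fact that the $d$-th powers in $\Z_p^{\times}$ are exactly the elements of $1+q\Z_p$. Note also that $d\ge\gamma$, because $(p,d)\ne(2,2)$.

\begin{lemma}\label{reduction}
Suppose that $|V|\le\beta\log_p|G|$ for every anisotropic sequence $V$ in every group $G$ of rank at most $R$. Then $\Gamma_R(d,p)\le\beta Rd+1$.
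\end{lemma}

\begin{proof}
Suppose that \eqref{system} has only the trivial solution. We may take $\mathbf a_i\in\Z_p^R$. By compactness there is an $m$ such that \eqref{system} has no primitive solution mod $p^m$. Let $G=(\Z/p^{dn+m}\Z)^R$, and let $V$ consist of the terms $p^{dj}\mathbf a_i$ with $1\le i\le s$ and $0\le j\le n$.

If a non-empty $S\subset V$ has $\sigma(S)\in q\langle S\rangle$, then
\[\sum_{(i,j)\in S}c_{ij}p^{dj}\mathbf a_i\equiv\mathbf 0\pmod{p^{dn+m}}\]
for some integers $c_{ij}\equiv1\pmod q$. Since $q\mid p^d$, the total coefficient of each $\mathbf a_i$ that occurs lies in $p^{dj}(1+q\Z_p)$ for some $j\le n$. It is therefore of the form $x_i^d$ with $\ord_p(x_i)\le n$. Removing the common power of $p$ from the $x_i$ gives a primitive solution mod $p^m$, a contradiction.

So $V$ is anisotropic, and $s(n+1)\le\beta R(dn+m)$. Letting $n\to\infty$ gives $s\le\beta Rd$.
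\end{proof}

\section{Systems Without Solutions}\label{lower}

This section proves the lower bound in Theorem \ref{general}. For $L=ad+b$ with $0\le b<d$, put $G_L=(\Z/p^d\Z)^a\oplus\Z/p^b\Z$.

If $1\le l\le\min\{d,L\}$, then $G_L$ has a subgroup isomorphic to $G_{L-l}$ with cyclic quotient of order $p^l$. This is clear when $l\le b$. When $l>b$, replace the summand $\Z/p^d\Z\oplus\Z/p^b\Z$ by the subgroup generated by $(p^{l-b},1)$. That subgroup has order $p^{d+b-l}$, and the quotient is generated by $(1,0)$.

Hence there is a chain
\[(\Z/p^d\Z)^R=N_0\supset N_1\supset\cdots\supset N_{w+1}=0\]
whose quotients are cyclic, of orders $n_1=\cdots=n_w=q$ and $n_{w+1}=p^r$. For each $i$ choose $\mathbf g_i\in\Z^R$ representing a generator of $N_{i-1}/N_i$. Take a block of $n_i-1$ variables, each with coefficient $\mathbf g_i$. This gives $w(q-1)+p^r-1$ variables in all.

Suppose that this system has a primitive solution. Let block $i$ be the first one containing a unit variable, and let it contain $m$ of them. Non-unit variables contribute $0$ mod $p^d$, later blocks contribute elements of $N_i$, and $x^d\equiv1\pmod{n_i}$ for every unit $x$. Thus $m\mathbf g_i\in N_i$ with $1\le m<n_i$, which is impossible. The lower bound follows.

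\section{Any Number of Equations}

A classical way to find zero-sums, due to van Emde Boas and Kruyswijk \cite{EK}, is to choose roots of unity $\xi_v$ so that $\prod_v(1-\xi_v\chi(v))$ vanishes for every character $\chi$. A randomized version, combined with Olson's theorem, appears in recent work of Wang \cite{Wa}. Here we only require the product to be $p$-adically small. We also replace $\chi(v)$ by a $q$-th root of unity, which lets us treat groups of any exponent.

Let $\mu_q$ be the group of $q$-th roots of unity in $\overline{\Q}_p$, and normalize $|p|_p=1/p$. For $\alpha>0$ put
\[\kappa=\frac1q\sum_{\zeta\in\mu_q}|1-\zeta|_p^{\alpha}.\]

\begin{prop}\label{random}
If $V$ is an anisotropic sequence in a group $G$ of any rank, then
\[|V|\log(1/\kappa)\le(1+\alpha)\log|G|.\]
\end{prop}

\begin{proof}
For each root of unity $\eta\in\overline{\Q}_p$ fix a $q$-th root $\rho(\eta)$. For a term $v$ and a character $\chi\colon G\to\overline{\Q}_p^{\times}$ define
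\[z_v(\chi)=\frac{\chi(v)}{\rho(\chi(qv))}\in\mu_q.\]

Let $S\subset V$ be non-empty. Since $\sigma(S)\notin q\langle S\rangle$, some character $\chi_0$ is trivial on $q\langle S\rangle$ but not on $\sigma(S)$. Replacing $\chi$ by $\chi\chi_0$ multiplies $\prod_{v\in S}z_v(\chi)$ by $\chi_0(\sigma(S))\ne1$. So this product sums to zero over all $\chi$. It follows that for every choice of $\xi_v\in\mu_q$,
\[\sum_{\chi}\prod_{v\in V}\big(1-\xi_vz_v(\chi)\big)=|G|.\]
The left side has absolute value $1/|G|$, so some summand has absolute value at least $1/|G|$. Hence
\[|G|^{-\alpha}\le\sum_{\chi}\prod_{v\in V}|1-\xi_vz_v(\chi)|_p^{\alpha}.\]
Averaging over all choices of the $\xi_v$ gives $|G|^{-\alpha}\le|G|\kappa^{|V|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
There are $\varphi_j=p^{j-1}(p-1)$ roots of unity of order $p^j$, and each satisfies $|1-\zeta|_p=p^{-1/\varphi_j}$. Therefore
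\begin{equation}\label{kappa}
q(1-\kappa)=1+\sum_{j=1}^{\gamma}\varphi_j\big(1-p^{-\alpha/\varphi_j}\big).
\end{equation}
We have $1-e^{-x}\ge x-x^2/2$ for $x\ge0$. Moreover $\sum_j1/\varphi_j\le p/(p-1)^2$ and $\log p\le(p-1)/\sqrt p$. These give
\[q\log(1/\kappa)\ge q(1-\kappa)\ge1+\alpha\log q-\alpha^2/2.\]

With $\alpha=\sqrt2$, Proposition \ref{random} yields $|V|\le(1+1/\sqrt2)\frac q\gamma\log_p|G|$. If $\log q\ge4$ we may instead take $\alpha=\sqrt{\log q}$, and the first factor becomes $(1+\alpha)/(\alpha-\frac12)\le1+2/\alpha$. Thus in all cases
\[|V|\le(1+\epsilon_q)\frac q\gamma\log_p|G|,\]
and Lemma \ref{reduction} gives the upper bound.

For odd $p$ and $d=p^\tau(p-1)$ we have $dq=\frac p{p-1}d^2$. Both $q$ and $d/\gamma$ tend to infinity with $d$, so the two bounds give the asymptotic formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
By Lemma \ref{reduction} it is enough to show that $|V|\le d\log_2|G|$. Since $\kappa\le2^{-2\alpha/q}$, letting $\alpha\to\infty$ in Proposition \ref{random} gives $|V|\le\frac q2\log_2|G|$. This suffices unless $d=2^\tau$ with $\tau\ge1$.

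Now let $d=2^\tau\ge16$, so that $q=4d$ and $\gamma\ge6$. Take $\alpha=4$. The first seven terms of the sum in \eqref{kappa} are at least
\[0.93,\quad1.5,\quad2,\quad2.34,\quad2.54,\quad2.65,\quad2.71.\]
So $q\log(1/\kappa)>15.6$ when $\gamma\ge7$. When $\gamma=6$, the inequality $-\log(1-x)\ge x+x^2/2$ gives $q\log(1/\kappa)>12.9+12.9^2/128>14$. Both values exceed $20\log2$, and hence $|V|\le\frac q4\log_2|G|$.
\end{proof}

\section{Some Classical Results}

The proof of Theorem \ref{pairs} uses three known theorems.

\begin{lemma}[Olson \cite{Ol1}]\label{olson}
Any sequence of more than $k(q-1)$ elements of $(\Z/q\Z)^k$ has a non-empty subsequence with sum zero.
\end{lemma}

\begin{lemma}[Peng \cite{Pe}]\label{peng}
Let $P$ be a prime and let $W$ be a sequence of at least $2P-1$ non-zero elements of $\mathbb F_P^2$. If each subgroup of order $P$ contains at most $P-1$ terms, then $\Sigma(W)=\mathbb F_P^2$.
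\end{lemma}

The \emph{stabilizer} of a set $X$ is the subgroup $\{g:X+g=X\}$. We call $X$ \emph{aperiodic} if its stabilizer is trivial.

\begin{lemma}[Kneser \cite{Kne}]\label{kneser}
Let $X_1,\dots,X_n$ be non-empty subsets of a finite abelian group. If $X_1+\cdots+X_n$ is aperiodic, then $|X_1+\cdots+X_n|\ge1+\sum_i(|X_i|-1)$.
\end{lemma}

\begin{cor}\label{aperiodic}
Let $W$ be a sequence of non-zero elements of a finite abelian group $A$, with $\Sigma(W)$ aperiodic.
\begin{enumerate}
\item[(i)] Every subgroup $B\ne0$ contains at most $|B|-2$ terms of $W$.
\item[(ii)] If $p$ is odd, $A=\Z/q\Z$ and $|W|\ge2q/3$, then at most $q-2-|W|$ terms of $W$ fail to generate $A$.
\end{enumerate}
\end{cor}

\begin{proof}
The set $\Sigma(W\cap B)$ is aperiodic, so it is a proper subset of $B$. By Lemma \ref{kneser} it has at least $|W\cap B|+1$ elements. This proves (i).

For (ii), let $m$ terms lie in $pA$. By (i), $m<q/3$, so these terms can be paired with $m$ different terms that generate $A$. Each pair has four distinct subsums. Applying Lemma \ref{kneser} to the pairs and the remaining single terms gives $q-1\ge|\Sigma(W)|\ge1+|W|+m$.
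\end{proof}

\section{Outline of The Proof of Theorem \ref{pairs}}

From now on $p$ is odd, $\gamma\ge2$, and $q$ is larger than a suitable absolute constant. Put $E=q^{0.995}$. Since $\gamma\le\log q$, we have $E=o(\theta)$ as $q\to\infty$. By Lemma \ref{reduction} and Section \ref{lower}, Theorem \ref{pairs} follows from the next statement.

\begin{prop}\label{ranktwo}
Every anisotropic sequence $V$ in a $p$-group $G$ of rank at most two satisfies $|V|\le\theta\log_p|G|$.
\end{prop}

In a minimal counterexample, Olson's theorem provides a zero-sum mod $qG$. The usual difficulty is that this zero-sum may be singular, meaning that its terms do not generate $G$. We try to repair it with terms lying deeper in $G$.

Sections \ref{zonotopes} and \ref{missing} show that the repair succeeds unless there is a cyclic quotient of order $q$ in which at most $q-1$ of the deeper terms are non-zero. Section \ref{end} shows that one such quotient serves for all the singular zero-sums at once. It supplies one more linear congruence mod $q$, and Olson's theorem applies again in one more dimension. The process never stops, which is absurd in a finite group.

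\section{Zonotopes}\label{zonotopes}

We begin with a continuous version of the covering problem.

\begin{lemma}\label{zonotope}
Let $M$ be a lattice with $\Z^2\subset M\subset q^{-1}\Z^2$, generated by non-zero vectors $u_1,\dots,u_n$. Let $Z=\sum_i[0,1]u_i$, and assume that $M\not\subset Z+\Z^2$. Then one of the following holds:
\begin{enumerate}
\item[(a)] There is a lattice $\Z^2\subset M'\subsetneq M$ with $M/M'$ cyclic such that fewer than $[M:M']$ of the $u_i$ lie outside $M'$.
\item[(b)] $n\le1.95q$.
\item[(c)] $M=q^{-1}\Z^2$ and $n\le2q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Group the $u_i$ by direction. Then $Z$ is a translate of $Z'=\sum_j[0,\lambda_j]e_j$, where the $e_j$ are pairwise non-parallel primitive vectors of $\Z^2$. If $\nu_jq$ of the $u_i$ are parallel to $e_j$, then $\nu_j\le\lambda_j$.

Suppose first that some $\lambda_j\ge1$. Then $Z+\Z^2$ contains every line parallel to $e_j$ that meets $Z$. Let $f$ be a primitive integral linear form vanishing at $e_j$, and write $f(M)=h^{-1}\Z$. The interval $f(Z)$ has its endpoints in $h^{-1}\Z$, and by hypothesis it misses a class of $h^{-1}\Z/\Z$. So $h>1$, and $f(u_i)\ne0$ for fewer than $h$ indices. Thus (a) holds with $M'=\{x\in M:f(x)\in\Z\}$.

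Now let all $\lambda_j<1$, and suppose that $\sum\lambda_j>2$. For each large prime $P$, Lemma \ref{peng} applies to the sequence with $\lfloor\lambda_jP\rfloor$ copies of each $e_j$ mod $P$. It shows that the closed set $Z'+\Z^2$ contains $P^{-1}\Z^2$. So $Z'+\Z^2=\R^2$, a contradiction. Hence $n\le2q$, which gives (c) if $qM=\Z^2$.

In the remaining case $qM$ lies in a sublattice $L$ of index $p\ge3$ in $\Z^2$. Assume that $\nu=n/q>1.95$. The area of $Z$ is
\[\mathcal A=\sum_{i<i'}|\det(u_i,u_{i'})|\ge3\sum_{j<j'}\nu_j\nu_{j'}\ge\frac32(\nu^2-\nu)>\frac{25}9.\]
By Minkowski's theorem, $\frac35(Z-Z)$ contains a primitive vector of $\Z^2$. After a change of basis this vector is $(1,0)$. Translate $Z$ so that it is symmetric about the origin. We still have $Z+\Z^2\ne\R^2$. Let $[-\omega/2,\omega/2]$ be the range of the second coordinate on $Z$, and let $\ell(y)$ be the length of the horizontal chord at height $y$. The function $\ell$ is even and concave on this range, and $\ell(0)\ge5/3$.

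We claim that $\omega>1.6$. If $(1,0)\in L$, then $L=\Z\times p\Z$. More than $0.95q$ of the $u_i$ are not horizontal, and each of them adds at least $3/q$ to $\omega$. If $(1,0)\notin L$, each horizontal $u_i$ has length at least $3/q$, so there are fewer than $q/3$ of them. Then $\omega>1.95-1/3$. This proves the claim.

Since $Z+\Z^2\ne\R^2$, we must have $\ell(1/2)<1$. Concavity gives $\ell(1/2)\ge(1-1/\omega)\ell(0)$, so $\omega<5/2$. It also gives $\mathcal A\le\omega\,\ell(\omega/4)$. If $\omega\ge2$, then $\ell(\omega/4)\le\ell(1/2)$ and so $\mathcal A<5/2$. If $1.6<\omega<2$, then $\ell(1/2)\ge\frac{2\omega-2}{\omega}\ell(\omega/4)$ and so $\mathcal A<\omega^2/(2\omega-2)<2.2$. Both contradict $\mathcal A>25/9$. Hence (b) holds.
\end{proof}

\section{Sequences With Missing Sums}\label{missing}

In this section $A$ is a group of rank at most two and of exponent dividing $q$. The next proof combines Olson's greedy growth of sumsets \cite{Ol2} with Bogolyubov's Fourier argument (cf. Chapter 4 of \cite{TV}). Its division into spread-out and concentrated directions is in the spirit of Alon and Dubiner \cite{AD}.

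\begin{lemma}\label{structure}
Let $W$ be a sequence in $A$ with $\Sigma(W)\ne A$. Then there is a proper subgroup $B$ satisfying one of the following:
\begin{enumerate}
\item[(a)] $A/B$ is cyclic and $|W\setminus B|\le[A:B]+E$.
\item[(b)] $[A:B]\ge q^{1.97}$ and $|W\setminus B|\le1.95q+E$.
\item[(c)] $[A:B]=q^2$ and $|W\setminus B|\le2q+E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=q^{0.01}$ and $k=q/K$.

\emph{Step 1: smoothing.} Start with $X=\{0\}$. While some unused term $v$ satisfies $|(X+v)\setminus X|>|X|/k$, use it to replace $X$ by $X+\{0,v\}$. Since $|A|\le q^2$, this stops after at most $4k\log q$ steps. Run the procedure $J=\lceil4\log_2q\rceil$ times, never reusing a term, to obtain sets $X_1,\dots,X_J$. Let $W'$ consist of the unused terms. Then
\[|W\setminus W'|\le E,\qquad X_1+\cdots+X_J=\Sigma(W\setminus W'),\]
and $|(X_j+v)\setminus X_j|\le|X_j|/k$ for all $j$ and all $v\in W'$. If $W'$ lies in a subgroup of index $p$, then (a) holds. So we may assume that $W'$ generates $A$. Then at most two of its terms already do.

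Let $\Omega$ be the set of complex characters $\chi$ with $|\chi(v)-1|\le4/k$ for all $v\in W'$. For $\chi\in\Omega$ and $v\in W'$ we can write
\[\chi(v)=e^{2\pi in_\chi(v)/q},\qquad n_\chi(v)\in\Z,\quad|n_\chi(v)|\le K.\]
In particular $|\Omega|\le9K^2$. Let $\mu_j$ be the uniform probability measure on $X_j$, and let $\mu=\mu_1*\cdots*\mu_J$. For $v\in W'$ we have $|\chi(v)-1|\,|\hat\mu_j(\chi)|\le2/k$. Hence $|\hat\mu(\chi)|\le2^{-J}\le q^{-4}$ for $\chi\notin\Omega$.

Choose $x_0$ with $\mu(x_0)\ge1/|A|$. Suppose that $|\chi(g)-1|\le4\pi K/q$ for all $\chi\in\Omega$. Fourier inversion gives
\[|A|\,|\mu(x_0+g)-\mu(x_0)|\le36\pi K^3/q+2q^{-2}<1.\]
So $\mu(x_0+g)>0$, and we have shown that
\begin{equation}\label{bohr}
\max_{\chi\in\Omega}|\chi(g)-1|\le4\pi K/q\quad\Longrightarrow\quad x_0+g\in\Sigma(W\setminus W').
\end{equation}

\emph{Step 2: passing to a lattice.} Since $A$ has two generators, every $3\times3$ minor of the integer matrix $(n_\chi(v))$ is divisible by $q$. Each such minor has size at most $6K^3<q$, so it vanishes. The vectors $n_\chi\in\Z^{W'}$ therefore generate a lattice of rank $c\le2$. A basis of this lattice defines a map $\psi\colon W'\to\Z^c$, and each $n_\chi$ equals $\ell_\chi\circ\psi$ for an integral linear form $\ell_\chi$.

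The coordinates of $\psi$ are integer combinations of the $n_\chi$. So $\psi$ mod $q$ extends to a homomorphism $\bar\psi\colon A\to(\Z/q\Z)^c$. As $W'$ generates $A$, we have $\chi(g)=e^{2\pi i\ell_\chi(\bar\psi(g))/q}$ for all $\chi\in\Omega$ and $g\in A$. Let $M\subset\Z^c$ be the lattice generated by the $\psi(v)$, which has rank $c$, and let $M_0=M\cap q\Z^c$. Then $M/M_0\cong A/\ker\bar\psi$. Put $Z=\sum_{v\in W'}[0,1]\psi(v)$.

We claim that $M\not\subset Z+M_0$. Suppose otherwise, and take any $b\in A$. Then some $m\in M\cap Z$ reduces to $\bar\psi(b-x_0)$. Choose a vertex $(t_v)$ of the polytope
\[\Big\{t\in[0,1]^{W'}:\sum t_v\psi(v)=m\Big\}.\]
At most two of the $t_v$ lie strictly between $0$ and $1$. Let $S=\{v:t_v=1\}$ and $g=b-x_0-\sigma(S)$. For $\chi\in\Omega$,
\[\chi(g)=\exp\Big(\frac{2\pi i}q\sum_{0<t_v<1}t_vn_\chi(v)\Big),\]
so $|\chi(g)-1|\le4\pi K/q$. By \eqref{bohr}, $b\in\Sigma(W)$. Since $b$ was arbitrary, this contradicts the hypothesis. The claim follows, and in particular $c\ge1$.

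\emph{Step 3: conclusion.} If $c=1$, then $Z$ is an interval with endpoints in $M$ that misses a class of $M/M_0$. So fewer than $[M:M_0]$ of the $\psi(v)$ are non-zero, and (a) holds with $B=\ker\bar\psi$.

If $c=2$, some $2\times2$ minor of $(n_\chi(v))$ is non-zero. It has size at most $2K^2$ and is divisible by $[\Z^2:M]$. Hence $[M:M_0]\ge q^2/(2K^2)\ge q^{1.97}$. Apply Lemma \ref{zonotope} to the non-zero $\psi(v)$, in coordinates given by a basis of $M_0$. Its three cases give our three cases. In case (a) we take $B$ to be the preimage of $M'/M_0$, and otherwise we take $B=\ker\bar\psi$.
\end{proof}

Kneser's theorem now removes the error $E$ in the cyclic case. This is what makes the final bound exact.

\begin{prop}\label{cover}
Let $W$ be a sequence in $A$ with $\Sigma(W)\ne A$, and let $H$ be the stabilizer of $\Sigma(W)$. Assume that every subgroup $B$ satisfies
\begin{equation}\label{spread}
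|W\setminus B|\ge\theta\log_p[A:B]-\theta/100.
\end{equation}
Then one of the following holds:
\begin{enumerate}
\item[(i)] $A/H\cong\Z/q\Z$ and $|W\setminus H|\le q-2$. Moreover, at most $q-2-|W\setminus H|$ terms of $W\setminus H$ fail to generate $A/H$.
\item[(ii)] $A\cong(\Z/q\Z)^2$, $H=0$ and $|W\setminus H|\le2q+E$.
\end{enumerate}
\end{prop}

\begin{proof}
Pass to $A/H$ and discard the terms that become zero. This preserves \eqref{spread}, so we may assume that $\Sigma(W)$ is aperiodic and that no term is zero. Let $B$ be given by Lemma \ref{structure}. Case (c) gives (ii). Case (b) is impossible, since \eqref{spread} and $\gamma\ge2$ would give $|W\setminus B|\ge1.965(q-1)$.

Consider case (a). For $1\le j<\gamma$ we have $p^j/j\le p^{\gamma-1}/(\gamma-1)\le2q/(3\gamma)$, and therefore
\begin{equation}\label{gap}
j\theta-\theta/100>p^j+E.
\end{equation}
Together with \eqref{spread} this forces $[A:B]=q$. If $B=0$, Corollary \ref{aperiodic} gives (i).

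Otherwise $|B|=p^j$ with $1\le j\le\gamma$, and Corollary \ref{aperiodic} gives $|W|\le q+E+p^j-2$. On the other hand, \eqref{spread} gives $|W|\ge q-1+j\theta-\theta/100$. By \eqref{gap} we must have $j=\gamma$, and (ii) holds.
\end{proof}

\section{Two Equations}\label{end}

We now prove Proposition \ref{ranktwo}. Let $V$ be a counterexample in a group $G$ of least order. Then $G\ne0$, since an anisotropic sequence has no zero term. For a subgroup $N$ put
\[f(N)=\theta\log_p|N|-|V\cap N|.\]
Thus $f(G)<0$, while $f(N)\ge0$ for every proper subgroup $N$. For $N'\subset N$ we have
\begin{equation}\label{count}
|(V\cap N)\setminus N'|=\theta\log_p[N:N']+f(N')-f(N).
\end{equation}
In particular,
\begin{equation}\label{top}
|V\setminus N|>\theta\log_p[G:N]\qquad\text{for every proper subgroup }N.
\end{equation}

Put $\delta=\theta/200$. A non-empty $S\subset V\setminus N$ is \emph{live for $N$} if
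\[\sigma(S)\in N\quad\text{and}\quad q\langle S\rangle\subset N.\]
A proper subgroup $N$ is a \emph{stage} if it has the following three properties:
\begin{itemize}
\item $[G:N]=q^k$ for some integer $k$;
\item $f(N)\le\delta$;
\item the terms of $V\setminus N$ can be given labels $\lambda(v)\in(\Z/q\Z)^k$ so that every non-empty subsequence whose labels sum to zero is live for $N$.
\end{itemize}
We show that a stage exists and that every stage properly contains another. Since $G$ is finite, this is a contradiction.

\subsection{The first stage}
By \eqref{top}, $V$ generates $G$. Choose $S_0\subset V$ with $|S_0|\le2$ and $\langle S_0\rangle=G$. The subsums of $V\setminus S_0$ do not cover $G/qG$. Indeed, if they did, some $S\supset S_0$ would have $\sigma(S)\in qG=q\langle S\rangle$.

By \eqref{top}, Proposition \ref{cover} applies to the image of $V\setminus S_0$ in $G/qG$. It gives a subgroup $N\supset qG$ with $G/N\cong(\Z/q\Z)^k$, where $k\in\{1,2\}$, and with $|V\setminus N|\le kq+E+2$. By \eqref{count}, $f(N)<E+4\le\delta$. Labeling each term by its class in $G/N$ shows that $N$ is a stage.

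\subsection{Narrow subgroups}
Fix a stage $N$ with labels $\lambda$, and put $D=V\cap N$. By \eqref{count},
\begin{equation}\label{deep}
|D\setminus N'|\ge\theta\log_p[N:N']-\delta\qquad\text{for all }N'\subset N.
\end{equation}
In particular $D$ generates $N$. We will also use the following fact:
\begin{equation}\label{torsion}
\text{if }[N:qN]=q^2\text{ and }v\notin N,\text{ then }qv\notin qN.
\end{equation}
To see this, note that $N$ then has $q^2$ elements killed by $q$, while $G$ has at most $q^2$. So $N$ contains all of them, and $qv=qx$ with $x\in N$ would give $v-x\in N$.

Call a subgroup $N'\subset N$ \emph{narrow} if $N/N'\cong\Z/q\Z$, if $|D\setminus N'|\le q-1$, and if at most $\delta+1$ terms of $D\setminus N'$ fail to generate $N/N'$.

\begin{lemma}\label{exists}
If $S$ is live for $N$, then $q\langle S\rangle$ lies in a narrow subgroup.
\end{lemma}

\begin{proof}
Take $v\in S$ and put $B=N+\langle v\rangle$. Then $v\notin pB$, since otherwise $B=N+pB$ and so $B=N$. As $B$ has rank at most two, $B/\langle v\rangle$ is a cyclic $p$-group. It is generated by the image of $D$. So there is $S_0\subset D$ with $|S_0|\le1$ and $N\subset\langle S\cup S_0\rangle$.

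Let $A=N/(qN+q\langle S\rangle)$. If the subsums of $D\setminus S_0$ covered $A$, some $S_1\subset D\setminus S_0$ would satisfy
\[\sigma(S\cup S_0\cup S_1)\in qN+q\langle S\rangle\subset q\langle S\cup S_0\cup S_1\rangle.\]
This is impossible because $V$ is anisotropic. By \eqref{deep}, Proposition \ref{cover} therefore applies to the image of $D\setminus S_0$ in $A$. We have $|A|<q^2$ by \eqref{torsion}, so case (i) occurs.

Let $N'$ be the preimage of the stabilizer. It contains $q\langle S\rangle$. The number of terms of $D\setminus S_0$ outside $N'$ is at most $q-2$, and by \eqref{deep} it is at least $q-2-\delta$. So at most $\delta$ of them fail to generate $N/N'$. Restoring $S_0$ shows that $N'$ is narrow.
\end{proof}

\begin{lemma}\label{unique}
If $v\notin N$, then $qv$ lies in at most one narrow subgroup.
\end{lemma}

\begin{proof}
Let $N'\ne N''$ be narrow. Then $[N:N'\cap N'']\ge pq$. By \eqref{deep}, at least $q-1+\theta-\delta$ terms of $D$ lie outside $N'\cap N''$. At most $q-1$ of these lie outside $N'$. So more than $\delta+1$ terms lie in $N'$ but not in $N''$, and one of them generates $N/N''$.

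Hence $N'+N''=N$ and $[N:N'\cap N'']=q^2$. Since $qN\subset N'\cap N''$ and $[N:qN]\le q^2$, it follows that $N'\cap N''=qN$. Now apply \eqref{torsion}.
\end{proof}

\subsection{The next stage}
By \eqref{top}, $|V\setminus N|>k(q-1)$. So Lemma \ref{olson}, applied to the labels, provides a sequence that is live for $N$.

By Lemmas \ref{exists} and \ref{unique}, each live $S$ determines a unique narrow subgroup containing $q\langle S\rangle$. Two live sequences with a common term determine the same subgroup. If two live sequences are disjoint, their union is live and shares a term with each of them. So a single narrow subgroup $N'$ contains $q\langle S\rangle$ for every live $S$. It has index $q^{k+1}$ in $G$, and \eqref{count} gives $f(N')\le f(N)\le\delta$.

It remains to define the new labels. The subgroup $U=\{g\in G:qg\in N'\}$ contains $N$ and every term of every live sequence. The quotient $U/N'$ has exponent $q$, so its cyclic subgroup $N/N'$ of order $q$ is a direct summand. Hence there is a homomorphism $y\colon U\to\Z/q\Z$ whose restriction to $N$ has kernel $N'$. Label each term $v$ of $V\setminus N'$ by
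\[\lambda'(v)=(\lambda(v),y(v))\in(\Z/q\Z)^{k+1},\]
where we set $\lambda(v)=0$ if $v\in N$, and $y(v)=0$ if $v\notin U$.

Let $S\subset V\setminus N'$ be non-empty, with new labels summing to zero. Then $S\setminus N$ is either empty or live for $N$. In both cases $S$ lies in $U$ and $\sigma(S)\in N$. The last coordinate gives $y(\sigma(S))=0$, so $\sigma(S)\in N'$. Also $q\langle S\rangle\subset qU\subset N'$. Thus $S$ is live for $N'$, and $N'$ is a stage.

This proves Proposition \ref{ranktwo}, and with it Theorem \ref{pairs}. \qed

\end{document}
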